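\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Strong Approximation on a Sub-Riemannian Manifold]{Strong Approximation of Brownian Motion on Sub-Riemannian Manifolds of Arbitrary Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

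\begin{abstract}
This paper asks how closely a geodesic random walk with steps of length $\eps$ can follow horizontal Brownian motion in the Carnot--Carath\'eodory distance. On a sub-Riemannian manifold of step $s\geq2$, not necessarily equiregular, we couple the two processes so that with high probability they stay within $\eps^{\frac23+\frac{2}{3s}}$ of each other, up to logarithms. For $s=2$ this is the Koml\'os--Major--Tusn\'ady exponent. In higher step a polynomial loss is unavoidable. If the distribution has rank at least $3$ and is free up to step $k\geq4$ at the starting point, then every coupling has error at least $\eps^{\frac23+\frac{2}{3(k-1)}}$, up to logarithms. Hence the best exponent valid on all compact sub-Riemannian manifolds is exactly $2/3$. For the Prokhorov distance on path space the best such exponent is exactly $1/2$.
\end{abstract}

\maketitle
\tableofcontents

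\section{Introduction}

This paper measures how well the geodesic random walk on a sub-Riemannian manifold approximates horizontal Brownian motion, path by path and in the distance of the manifold itself. The walk takes $\eps^{-2}$ steps of length $\eps$ in unit time. When brackets of length at most $s$ span the tangent bundle, Theorem \ref{t.upper} gives a coupling whose error is $\eps^{\frac23+\frac2{3s}}$ up to logarithms. Euclidean experience suggests that the true error should be about $\eps$, whatever $s$ is. Theorem \ref{t.lower} shows that this is false, for instance for generic distributions of rank $3$ in dimension at least $32$. Together the two theorems identify $2/3$ as the exact exponent for the class of all compact sub-Riemannian manifolds. They also identify $1/2$ as the exact exponent for the Prokhorov distance, which metrizes weak convergence.

On Riemannian manifolds the convergence of geodesic walks goes back to J\o rgensen \cite{Jo} and Pinsky \cite{Pi}. Gordina and Laetsch \cite{GL} carried Pinsky's construction to sub-Riemannian manifolds. Boscain, Neel and Rizzi \cite{BNR} proved convergence on path space for walks with steps of equal length, which is the version used here. See also \cite{BFH} for free nilpotent groups and \cite{LM} for the spectral theory of related walks. In Euclidean space the definitive form of Donsker's theorem is due to Koml\'os, Major and Tusn\'ady \cite{KMT}: the error is $\eps\log(1/\eps)$. Higher dimensions were treated by Einmahl \cite{Ei} and Zaitsev \cite{Za}, and Chatterjee \cite{Ch} found a proof by Stein's method. Davie \cite{Da} and Flint and Lyons \cite{FL} applied the dyadic method of \cite{KMT} to numerical schemes for stochastic differential equations. Friz and Kifer \cite{FK,Ki} obtained polynomial rates for iterated sums and diffusion approximations, and couplings that agree exactly on a coarse time grid appear in \cite{KKM}.

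These methods meet a basic difficulty in the Carnot--Carath\'eodory distance. An error of size $\eps$ in coordinates, which is the best possible, guarantees only a distance $\eps^{1/s}$. To achieve distance $r$, the error along brackets of length $j$ must be at most $r^j$ at all times, in a frame that moves with the path. One must also control the walk conditioned on its endpoints, on every scale and near singular points.

We avoid conditional laws altogether. As in Lindeberg's method, we change the law of one step at a time, which produces a fourth derivative. As in Bally and Talay \cite{BT}, we move this derivative onto other steps by Malliavin's integration by parts. We do so on every dyadic block containing the step. The main new point is that the operators attached to a block and to its parent differ only by terms that end in vector fields \emph{fixing the endpoint of the parent} (Lemma \ref{l.algebra}). The change of law therefore telescopes into motions of the path, each confined to one block.

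The lower bound rests on the fact that geodesic steps are too straight. This is detected by a quadratic energy of the path viewed as a current, of the kind studied in \cite{FGGT}. If the distribution is free up to step $k$, then two paths at distance $r$ have line integrals that agree to order $r^{k-1}$, apart from endpoint terms. This is the mechanism behind Lyons' extension theorem \cite{Ly}. For $k\geq4$ it forces more agreement than the two energies allow.

One question remains open. For a fixed $s\geq3$ we do not find the exact exponent, since our upper bound in step $s$ matches our lower bound in step $s+1$. In particular we do not decide whether the exponent $1$ holds in step $3$.

\section{Background and Notation}

\subsection{Sub-Riemannian preliminaries}
Let $(M,\HH,\langle\cdot,\cdot\rangle)$ be a smooth connected sub-Riemannian manifold of rank $m\geq2$, with Carnot--Carath\'eodory distance $d$. Let $\ff_{m,k}$ be the free nilpotent Lie algebra of step $k$ on generators $e_1,\dots,e_m$. Fix a basis $(e_w)$ of iterated brackets, and write $|w|$ for the length of $e_w$. Given vector fields $X_1,\dots,X_m$, let $X_w$ be the corresponding brackets.

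\begin{df}
Let $X_1,\dots,X_m$ be a local orthonormal frame of $\HH$, and let $e_w$ run through the basis of $\ff_{m,k}$. The distribution has \emph{step at most} $k$ at $x$ if the vectors $X_w(x)$ span $T_xM$. It is \emph{free up to step} $k$ at $x$ if they are linearly independent.
\end{df}

\begin{assumption}
The space $(M,d)$ is complete, and $\HH$ has step at most $s$ everywhere, where $s\geq2$.
\end{assumption}

We use two classical results. Fix finitely many horizontal fields spanning $\HH$. For $0<r\leq1$ let $g_r$ be the Riemannian metric with cometric $\sum r^{2j}X\otimes X$, where $X$ runs over their brackets of length $j$ and $1\leq j\leq s$. Let $d_r$ be its distance. On compact sets, a bracket of $j\leq s$ smooth horizontal fields has $g_r$-length $O(r^{-j})$. By Nagel, Stein and Wainger \cite{NSW}, uniformly for $x$ in a compact set,
\begin{equation}\label{e.ballbox}
d_r(x,y)\leq a,\quad 1\leq a\leq c/r\qquad\Longrightarrow\qquad d(x,y)\leq Car.
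\end{equation}

The second result is the lifting theorem of Rothschild and Stein \cite{RS}. Put $\ff=\ff_{m,s}$. Every point has a neighborhood, with an orthonormal frame $(X_j)$, that is the image of an open set $\tilde U\subset\R^{\dim\ff}$ under a submersion $\varpi$ with the following property. There are fields $\tilde X_j$ on $\tilde U$ with $\varpi_*\tilde X_j=X_j$ such that $(\tilde X_w)_{|w|\leq s}$ is a frame of $T\tilde U$.

\subsection{The geodesic random walk}
Fix $x_0\in M$ and a smooth complement $\mathcal V$ of $\HH$. For $v\in\HH_x$ let $\gamma_v$ be the normal geodesic whose initial covector equals $\langle v,\cdot\rangle$ on $\HH_x$ and vanishes on $\mathcal V_x$. Note that $\gamma_{-v}(h)=\gamma_v(-h)$. Let $\mathbb U_x$ be the uniform probability measure on the unit sphere of $\HH_x$.

\begin{df}
The \emph{geodesic random walk} $\xi^\eps$ starts at $x_0$. At each time $i\eps^2$ it draws $v$ from $\mathbb U_x$, where $x$ is its current position. It then runs through $\gamma_v|_{[0,\eps]}$ at speed $1/\eps$.
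\end{df}

The sub-Laplacian of \cite{GL} is $\mathcal Lf(x)=\int\frac{d^2}{dh^2}\big|_{0}f(\gamma_v(h))\,\mathbb U_x(dv)$. \emph{Horizontal Brownian motion} $B$ is the diffusion with generator $\frac12\mathcal L$ started at $x_0$.

\begin{assumption}
The process $B$ does not explode.
\end{assumption}

Then $\xi^\eps$ converges to $B$ in law on $C([0,T],M)$, by \cite{BNR}.

\subsection{Couplings}
Put $D_T(\omega,\omega')=\sup_{t\leq T}d(\omega_t,\omega'_t)$, and let $\A^a$ be the closed $a$-neighborhood of a set of paths $\A$. By Strassen's theorem \cite{St}, two processes $\xi,\xi'$ have a coupling with $\PP(D_T(\xi,\xi')>a)\leq b$ if and only if
\[
\PP(\xi\in\A)\leq\PP(\xi'\in\A^a)+b\qquad\text{for all closed }\A.
\]
The \emph{Prokhorov distance} $d_{\mathrm P}(\xi,\xi')$ is the infimum of the numbers $a$ for which this holds with $b=a$ and $T=1$.

\begin{nota}
Throughout, $\eps$ is sufficiently small and
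\[
\Lambda=\log(1/\eps),\qquad \kappa_s=\frac{s-2}{3s}.
\]
Constants $c,C>0$ may change from line to line. They depend only on the geometry and on the compact set under discussion. A quantity is \emph{negligible} if it is at most $e^{-c\Lambda^2}$ in absolute value.
\end{nota}

\section{Interpolating between two step lengths}

In this section we join $\xi^\eps$ to $\xi^{\eps/2}$ by a family of Markov chains, and state how expectations vary along the family.

\subsection{Labelled steps}
A \emph{label} is a pair $\ell=(\iota,\sigma)\in\{1,4\}\times[0,\sqrt3]$. A step with this label consists of $\iota$ successive random geodesic steps, each of length $\sigma\eps/\sqrt\iota$. If $P_h$ is the transition operator of one step of length $h$, the labelled step has operator
\[
Q_{\iota,\sigma}=(P_{\sigma\eps/\sqrt\iota})^\iota .
\]
Let $\nu$ be the uniform law on labels. Let $\nu_0$ be the point mass at either $(1,1)$ or $(4,1)$, and put $\nu_\tau=(1-\tau)\nu_0+\tau\nu$.

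Under $\PP^\tau$, let $S_0,S_1,\dots$ be the chain whose steps have independent labels with law $\nu_\tau$. For $\tau=0$ this is $\xi^\eps$ or $\xi^{\eps/2}$, observed at the times $i\eps^2$. For $\tau=1$ the two choices of $\nu_0$ give the same chain.

\begin{lem}\label{l.taylor}
For $0<\tau\leq1$ there is a function $c_\tau$ on labels with $|c_\tau|\leq C/\tau$ and the following property. Suppose $P_hf(z)=\int f(\Theta_h(z,v))\,dv$, an average over the unit sphere. Assume $\Theta$ is smooth, $\Theta_0(z,v)=z$ and $\Theta_{-h}(z,v)=\Theta_h(z,-v)$. Then for smooth $f$,
\[
\int Q_\ell f\,d(\nu-\nu_0)(\ell)=\int c_\tau(\ell)\,\partial_\sigma^4Q_\ell f\,d\nu_\tau(\ell).
\]
\end{lem}

\begin{proof}
Since $P_hf$ is even in $h$, it equals $f+\frac12h^2\mathcal L'f+O(h^4)$ for some operator $\mathcal L'$. Hence, for both values of $\iota$,
\[
Q_{\iota,\sigma}f=f+\tfrac12\sigma^2\eps^2\mathcal L'f+\tfrac16\int_0^\sigma(\sigma-u)^3\,\partial_u^4Q_{\iota,u}f\,du .
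\]
Under both $\nu$ and $\nu_0$ the mean of $\sigma^2$ is $1$, so the first two terms cancel. What remains is the integral of $\partial_\sigma^4Q_\ell f$ against a signed measure with bounded density relative to $\nu$. Finally, $\tau\nu\leq\nu_\tau$.
\end{proof}

\subsection{A differential inequality}

\begin{nota}\label{n.scales}
Let $\eps^{3/4}\leq\rho\leq\eps^{1/4}$ and $r=\eps(\rho/\eps)^{1-2/s}$, so that
\begin{equation}\label{e.r}
\eps\leq r\leq\rho,\qquad(\eps/\rho)^2(\rho/r)^s=1 .
\end{equation}
Let $n_0\in[\Lambda^5,2\Lambda^5)$ and $n_1\in[\rho^2/\eps^2,2\rho^2/\eps^2)$ be powers of two. The \emph{skeleton} of the chain is $(S_{n_0},S_{2n_0},\dots)$. For a function $F$ of several points of $M$, let $|dF|_r$ be the sum of the $g_r$-norms of its partial differentials. Let $|d'F|_r$ be the same sum with the last variable omitted.
\end{nota}

The following estimate is the core of the upper bound. Its proof is deferred to Section \ref{s.block}.

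\begin{prop}\label{p.block}
Let $\KK\subset M$ be compact, $x\in\KK$ and $0<\tau\leq1$. The first $n_1$ steps of the chain started at $x$ can be realized, measurably in $x$, together with a centered random variable $\Psi$ such that $\|\Psi\|_2\leq\Lambda^C/(\tau n_1)$ and
\[
\Big|\frac d{d\tau}\E^\tau F-\E^\tau[\Psi F]\Big|\leq\frac1\tau\Big(\Lambda^C\,\E^\tau|d'F|_r+e^{-c\Lambda^2}\Big)
\]
for every smooth $F=F(S_{n_0},S_{2n_0},\dots,S_{n_1})$ with $|F|\leq1$ and $|d'F|_r\leq1$.
\end{prop}

\begin{cor}\label{c.diff}
Let $\KK\ni x_0$ be compact and $T\leq1$. Let $F$ be a smooth function of the skeleton up to step $T/\eps^2$, with $|F|\leq1$ and $|dF|_r\leq1$. Suppose $F$ vanishes unless all its arguments lie in $\KK$. Then, for a constant $C_0$,
\[
\Big|\frac d{d\tau}\E^\tau F\Big|\leq\frac{\Lambda^{C_0}}\tau\Big(\frac{\eps^2}{\rho^3}+\E^\tau|dF|_r\Big).
\]
\end{cor}

\begin{proof}
Cover the steps by at most $2\rho^{-2}$ consecutive runs of length $n_1$. By the product rule, the derivative is a sum of one term for each run. A run that starts outside $\KK$ contributes nothing, and for it we put $\Psi_b=0$.

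Otherwise, fix the past and apply Proposition \ref{p.block} to the conditional expectation $F_b$ of $F$ given the skeleton up to the end of run $b$. The law of the future depends only on the last variable, so $d'$ commutes with this conditional expectation. Hence $\sum_b\E^\tau|d'F_b|_r\leq\E^\tau|dF|_r$. The variables $\Psi_b$ are martingale differences, so
\[
\Big|\sum_b\E^\tau[\Psi_bF_b]\Big|=\Big|\E^\tau\Big[F\sum_b\Psi_b\Big]\Big|\leq\frac{\sqrt2}{\rho}\cdot\frac{\Lambda^C\eps^2}{\tau\rho^2}.\qedhere
\]
\end{proof}

\section{Strong Approximation and Random Walks}

The main results are Theorems \ref{t.upper} and \ref{t.lower}.

\subsection{Construction of the coupling}

\begin{prop}\label{p.half}
Let $\KK\ni x_0$ be compact, $T\leq1$ and $\eps/2\leq\delta\leq1$. For every closed set $\A\subset C([0,T],\KK)$,
\[
\PP(\xi^\eps\in\A)\leq\PP(\xi^{\eps/2}\in\A^{\bar r})+\delta,\qquad\bar r=\Lambda^C\eps(\eps\delta)^{-\kappa_s}.
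\]
\end{prop}

\begin{proof}
Take $C_0$ from Corollary \ref{c.diff} for the closed $1$-neighborhood of $\KK$, and put $\rho^3=\Lambda^{C_0+2}\eps^2/\delta$. This $\rho$ is admissible in Notation \ref{n.scales}, and $r\leq\Lambda^C\eps(\eps\delta)^{-\kappa_s}$. We may assume that the paths in $\A$ start at $x_0$ and are $\eps^{-1}$-Lipschitz. Let $\A_0$ be the compact set of their skeletons.

Measure the distance between skeletons by the maximum of $d_r$ over the coordinates. Smooth the distance to $\A_0$, by convolution in charts and a partition of unity. This gives a smooth function $\mathsf d$ that is within $1$ of that distance and has $|d\mathsf d|_r\leq2$. Let $\varphi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$, with $-\frac12\leq\varphi'\leq0$. For $\eps^6\leq\tau\leq1$ put
\[
F_\tau=\varphi\big(\mathsf d-2\Lambda^{C_0}\log(\tau/\eps^6)\big).
\]
Then $F_{\eps^6}=1$ on $\A_0$. By \eqref{e.ballbox}, each $F_\tau$ vanishes off the set $\A_1$ of skeletons within $d$-distance $\Lambda^Cr$ of $\A_0$. Moreover $\partial_\tau F_\tau\geq\Lambda^{C_0}|dF_\tau|_r/\tau$, so Corollary \ref{c.diff} gives
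\[
\frac d{d\tau}\E^\tau F_\tau\geq-\frac{\Lambda^{C_0}\eps^2}{\tau\rho^3}=-\frac{\delta}{\tau\Lambda^2}.
\]
The laws for $\tau=0$ and $\tau=\eps^6$ differ by at most $\eps^4$ in total variation. Therefore
\[
\PP^0(\A_0)\leq\PP^1(\A_1)+6\delta/\Lambda+\eps^4\leq\PP^1(\A_1)+\delta/2 .
\]
We use this with $\nu_0$ concentrated at $(1,1)$. We then repeat the argument for $\A_1$, with $\nu_0$ concentrated at $(4,1)$, with $\tau$ decreasing from $1$ to $\eps^6$, and with $\log(1/\tau)$ in place of $\log(\tau/\eps^6)$. This proves the claim for skeletons. Between skeleton times, all the paths involved move by at most $2n_0\eps\leq\Lambda^Cr$.
\end{proof}

\begin{thm}\label{t.upper}
Let $\KK\ni x_0$ be compact. There is $C$ such that for all small $\eps$, all $T\leq1$ and all $\delta\in[\eps,1]$, the processes $\xi^\eps$ and $B$ have a coupling with
\[
\PP\Big(D_T(\xi^\eps,B)>\Lambda^C\,\eps\,(\eps\delta)^{-\kappa_s}\Big)\leq\delta+\PP\big(\xi^\eps\text{ leaves }\KK\text{ by time }T\big).
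\]
In particular, if $M$ is compact, there are couplings with $D_1(\xi^\eps,B)\leq\Lambda^C\eps^{\frac23+\frac2{3s}}$ with probability tending to one, and
\[
d_{\mathrm P}(\xi^\eps,B)\leq\Lambda^C\eps^{\frac{s+1}{2s-1}}.
\]
\end{thm}

\begin{proof}
Apply Proposition \ref{p.half} repeatedly, on the closed $1$-neighborhood of $\KK$, with $\eps_j=2^{-j}\eps$ and $\delta_j=2^{-j-1}\delta$. Since $2\kappa_s<1$, the radii have a sum $a\leq\Lambda^C\eps(\eps\delta)^{-\kappa_s}<1$. Thus for closed $\A\subset C([0,T],\KK)$,
\[
\PP(\xi^\eps\in\A)\leq\limsup_j\PP(\xi^{\eps_j}\in\A^a)+\delta\leq\PP(B\in\A^a)+\delta,
\]
by weak convergence. For an arbitrary closed $\A$ we add the probability of leaving $\KK$. Strassen's theorem gives the coupling. For the last two statements take $\KK=M$, with $\delta=1/\Lambda$ and $\delta=\eps^{(s+1)/(2s-1)}$ respectively.
\end{proof}

\subsection{An obstruction in higher step}

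\begin{rem}\label{r.trivial}
Under any coupling, $D_1(\xi^\eps,B)>\eps$ with probability tending to one. Indeed, on the opposite event $B$ moves by at most $3\eps$ in every time interval of length $\eps^2$. L\'evy's modulus of continuity excludes this for $f(B)$, where $f$ is smooth with nonzero horizontal gradient at $x_0$. So for $s=2$ the exponent in Theorem \ref{t.upper} is optimal on every manifold.
\end{rem}

We call the walk \emph{straight} near $x_0$ if, in some local orthonormal frame, the velocity of every $\gamma_v$ has constant components. This holds on a Carnot group when $\mathcal V$ is the sum of the higher layers, because there $\gamma_v(h)=x\exp(hv)$. It also holds on quotients of such a group by lattices.

\begin{thm}\label{t.lower}
Suppose that $m\geq3$ and that $\HH$ is free up to step $k\geq4$ at $x_0$.
\begin{enumerate}
\item For all small $\eps$, every coupling of $\xi^\eps$ and $B$ satisfies
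\[
\PP\Big(D_1(\xi^\eps,B)\geq\Lambda^{-C}\eps^{\frac23+\frac2{3(k-1)}}\Big)\geq1-2\eps^2 .
\]
\item If the walk is also straight near $x_0$, then $d_{\mathrm P}(\xi^\eps,B)\geq\Lambda^{-C}\eps^{\frac k{2k-3}}$.
\end{enumerate}
\end{thm}

The proof is in Section \ref{s.lower}. When $\dim M\geq\dim\ff_{m,k}$, freeness at $x_0$ is a nonempty Zariski open condition on the jet of the frame. Part (1) therefore applies to generic distributions in these dimensions. For example, $\dim\ff_{3,4}=32$.

Let $\theta_s$ be the supremum of those $\theta$ such that, on every compact manifold of step at most $s$, there are couplings with $D_1(\xi^\eps,B)\leq\eps^\theta$ with probability tending to one. Define $\theta_s^{\mathrm P}$ in the same way from the condition $d_{\mathrm P}(\xi^\eps,B)=O(\eps^\theta)$.

\begin{cor}
We have $\theta_2=\theta_2^{\mathrm P}=1$, and for $s\geq3$,
\[
\frac23+\frac2{3s}\leq\theta_s\leq\frac23+\frac2{3(s-1)},\qquad
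\frac{s+1}{2s-1}\leq\theta^{\mathrm P}_s\leq\frac s{2s-3}.
\]
In particular, $\inf_s\theta_s=2/3$ and $\inf_s\theta_s^{\mathrm P}=1/2$.
\end{cor}

\begin{proof}
The lower bounds follow from Theorem \ref{t.upper}. The upper bounds for $s\leq3$ follow from Remark \ref{r.trivial}. For $s\geq4$, apply Theorem \ref{t.lower} to a compact quotient of the Carnot group with Lie algebra $\ff_{3,s}$. Such a quotient exists because the structure constants are rational.
\end{proof}

\subsection{An example: Carnot groups}
On a Carnot group of step $s$, a dilation turns $\xi^\eps$ into a walk of $n=\eps^{-2}$ unit horizontal segments. By Theorem \ref{t.upper} and tightness, this walk can be kept within distance $n^{\frac{s-2}{6s}+o(1)}$ of Brownian motion up to time $n$, with probability tending to one. On the free group of rank $m\geq3$ and step $s\geq4$, every coupling has error at least $n^{\frac{s-3}{6(s-1)}-o(1)}$. Thus the Euclidean error $\log n$ of \cite{KMT} is replaced by $n^{1/6}$ for Carnot groups as a class, and $1/6$ cannot be lowered.

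\section{Proofs}

\subsection{The Proof of Proposition \ref{p.block}}\label{s.block}

We call the indices $1,\dots,n_1$ \emph{sites}, and write $\ell_t=(\iota_t,\sigma_t)$ for the label at site $t$. The starting point is the identity
\begin{equation}\label{e.lindeberg}
\frac d{d\tau}\E^\tau F=\sum_{i=1}^{n_1}\int\E^\tau[F\mid\ell_i=\ell]\,d(\nu-\nu_0)(\ell).
\end{equation}

\subsubsection*{Lifting the chain}
Cover $\KK$ by finitely many sets $\varpi(\KK_0)$, where $\varpi:\tilde U\to M$ is a Rothschild--Stein lifting and $\KK_0\subset\tilde U$ is compact. Fix one of them. Choose a compact neighborhood $\KK_1$ of $\KK_0$ and $\phi\in C_c^\infty(\tilde U;[0,1])$ equal to $1$ near $\KK_1$.

Use the frame to identify horizontal unit vectors with points $v\in\mathbb S^{m-1}$. Let $h\mapsto\Theta_h(z,v)$ be the lift, starting at $z$, of the curve $h\mapsto\gamma_v(\phi(z)h)$ issued from $\varpi(z)$. Its velocity is $\sum_ju_j(h,z,v)\tilde X_j$, where $u$ is smooth and $u(0,z,v)=\phi(z)v$. Lemma \ref{l.taylor} applies to $\Theta$.

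Give each site $t$ four independent uniform vectors $\mathbf v_t=(v_t^1,\dots,v_t^4)$, of which the first $\iota_t$ are used. Starting from a point of $\KK_0$ above $x$, we obtain a labelled chain that stays in a compact subset of $\tilde U$. Until it leaves $\KK_1$, its projection is the original chain. Whatever the labels are, its increments are $O(\eps)$ and have conditional means $O(\eps^2)$. By Azuma's inequality,
\begin{equation}\label{e.exit}
\PP(\text{the chain leaves }\KK_1\text{ within }n_1\text{ steps}\mid\text{labels})\leq e^{-c/\rho^2}.
\end{equation}
By \eqref{e.lindeberg} and \eqref{e.exit}, replacing the original chain by this projection causes only negligible errors. From now on $S_t$ denotes the lifted chain, and $F$ is composed with $\varpi$.

\subsubsection*{Variations of the chain}
For a scale $0<R\leq1$ put $Y_w=R^{|w|}\tilde X_w$, $Y(b)=\sum b_wY_w$ for $b\in\ff$, and $\eta=\eps/R$. Define a bracket by
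\[
[Y(b),Y(b')](z)=Y([b,b']_{z,R})(z).
\]
When $|w|+|w'|\leq s$, the bracket $[e_w,e_{w'}]_{z,R}$ is that of $\ff$. Otherwise its coefficients are smooth functions of $z$ times positive integer powers of $R$. So $[\cdot,\cdot]_{z,R}$ is smooth up to $R=0$, where it is the bracket of $\ff$.

If $U$ is a vector field in the variables $(\sigma_t,\mathbf v_t)_t$, define $b^U_t\in\ff$ by $US_t=Y(b^U_t)(S_t)$. Then
\begin{equation}\label{e.comm}
b_t^{[U,U']}=Ub_t^{U'}-U'b_t^U+[b_t^U,b_t^{U'}]_{S_t,R}.
\end{equation}
In the same way, a variation $Y(b)$ of the curve $a\mapsto\Theta_{Ra}(z,v)$ solves $\partial_ab=\delta u-[u,b]$, where $\delta u$ is the variation of the control $u(Ra,z,v)$. The coefficients of this equation are smooth up to $R=0$.

Let $Z_j$ be the field $e_j-v_jv$ on the sphere, acting on $v^1$. Express in the frame $(Y_w)$ the derivatives of a labelled step with respect to its starting point, along $Z_j$, and with respect to $\sigma$. By the preceding paragraph they have the forms $\mathsf m$, $\mathsf z_j$ and $\eta\mathsf y$ respectively, where $\mathsf m,\mathsf z_j,\mathsf y$ are, for each $\iota$, fixed smooth functions of $(\eta\sigma,z,\mathbf v,R)$. Moreover
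\begin{equation}\label{e.m}
\mathsf m=\mathrm{Id}+\eta\sigma\,\mathsf m_1+O(\eta^2),\qquad\mathsf z_j=O(\eta),
\end{equation}
where $\mathsf m_1$ is linear in $\mathbf v$. These expansions may be differentiated in $z$ and $\mathbf v$.

For an interval of sites $K$ put $Z_{K,j}=|K|^{-1/2}\sum_{t\in K}Z_j^{(t)}$, where $Z_j^{(t)}$ acts on $v_t^1$. The chain rule gives
\begin{equation}\label{e.rec}
b_t^U=\mathsf m_tb^U_{t-1}+
\begin{cases}|K|^{-1/2}1_K(t)\,\mathsf z_{j,t},&U=Z_{K,j},\\ 1_{\{t=i\}}\,\eta\,\mathsf y_t,&U=\partial_{\sigma_i}.\end{cases}
\end{equation}
Here the subscript $t$ means evaluation at $(\eta\sigma_t,S_{t-1},\mathbf v_t,R)$.

A \emph{block} is a dyadic interval $I\subset\{1,\dots,n_1\}$ with $|I|\geq n_0$. We write $S_I=S_{\max I}$ and $b^U_I=b^U_{\max I}$.

\begin{df}
A random variable is \emph{tame} if its $L^p$ norm is at most $\Lambda^C$ for $p=c\Lambda^2$.

Fix a block $I$ and a site $i\in I$, and use the scale $R=\Lambda\eps|I|^{1/2}$. The \emph{basic fields} are $|I|^{1/2}\partial_{\sigma_i}$ and the $Z_{K,j}$ with $K\subset I$. A smooth function is \emph{$I$-tame} if it and its iterated derivatives along basic fields are tame, with constants depending on the order.

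An \emph{$I$-tame field} is a sum of at most $\Lambda^C$ terms, each an $I$-tame function times an iterated bracket of boundedly many $Z_{K,j}$, $K\subset I$. An \emph{$I$-tame operator} is a sum of at most $\Lambda^C$ terms, each an $I$-tame function times a product of boundedly many $I$-tame fields.
\end{df}

All constants are uniform in $x,\tau,I,i$ and $K$. By H\"older's inequality, products of boundedly many tame variables are tame. So are sums of $\Lambda^C$ of them and maxima of $\eps^{-C}$ of them. A tame variable exceeds $e\Lambda^C$ only with negligible probability.

\begin{lem}\label{l.tame}
If $U$ is a basic or $I$-tame field and $t\in I$, then $b_t^U$ is $I$-tame. For $t<t'$ in $I$, the matrix $(\mathsf m_{t'}\cdots\mathsf m_{t+1})^{-1}$ is tame. The formal adjoint of an $I$-tame operator, for the uniform measure on the spheres, is $I$-tame.
\end{lem}

\begin{proof}
We use the inequality $\|\sum\Delta_t\|_p^2\leq(p-1)\sum\|\Delta_t\|_p^2$, valid for martingale differences and $p\geq2$ \cite{Ri}. Note that $\eta^2|I|=\Lambda^{-2}$.

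Let $U,U_1,\dots,U_l$ be basic, and put $y_t=U_1\cdots U_lb_t^U$. We argue by induction on $l$. Consider the derivatives of order less than $l$, along these fields, of $b_t^U,b_t^{U_1},\dots,b_t^{U_l}$. Let $H_t$ be a large fixed power of one plus the sum of their norms. By induction $H_t$ is tame.

Differentiate \eqref{e.rec}. Collect in $\eta\Delta_t$ the terms that come from $\mathsf m_1$ and in which no derivative falls on the variables of site $t$. Since $\mathsf m_1$ is linear in $\mathbf v_t$, the $\Delta_t$ are martingale differences. By \eqref{e.m},
\begin{gather*}
y_t-y_{t-1}=\eta\Delta_t+\Delta'_t,\qquad|\Delta_t|\leq C(|y_{t-1}|+H_{t-1}),\\
|\Delta'_t|\leq C\eta^2|y_{t-1}|+C\vartheta_tH_{t-1},\qquad
\vartheta_t=\eta^2+1_{\{t=i\}}+\eta\sum_K|K|^{-1/2}1_K(t).
\end{gather*}
The last sum is over the intervals that occur in our $l+1$ fields. We have used that $|I|^{1/2}\partial_{\sigma_i}$ acts as $\Lambda^{-1}$ times the derivative in $\eta\sigma_i$. Now $\sum_{t\in I}\vartheta_t\leq C$, and $y_t$ vanishes before $I$. Hence
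\[
\max_t\|y_t\|_p\leq C\Big(\frac{\sqrt p}\Lambda+\frac1{\Lambda^2}\Big)\max_t\|y_t\|_p+C\Big(\frac{\sqrt p}{\Lambda}+1\Big)\max_t\|H_t\|_p .
\]
For $p=c\Lambda^2$ with $c$ small, the first term is absorbed. This proves the first claim for basic fields, and \eqref{e.comm} extends it to $I$-tame fields. The same estimate proves the second claim, since $\mathsf m^{-1}=\mathrm{Id}-\eta\sigma\mathsf m_1+O(\eta^2)$.

Finally,
\[
Z_{K,j}^*=-Z_{K,j}+(m-1)|K|^{-1/2}\sum_{t\in K}v^1_{t,j}.
\]
The last term has $L^p$ norm at most $C\sqrt p$. Its derivatives along basic fields are bounded, because $|K\cap K'|\leq|K|^{1/2}|K'|^{1/2}$. So it is $I$-tame, and the third claim follows.
\end{proof}

\subsubsection*{Nondegeneracy}
Let $n_2\in[\Lambda^4,2\Lambda^4)$ be a power of two. Cut each block into $n_2$ equal \emph{pieces} $I'$, so that $|I'|\geq\Lambda/2$. Cut each piece into $q$ equal intervals $K$, where $q$ is a fixed power of two. Let $\mathcal Z_{I'}$ be the set of the resulting $qm$ fields $Z_{K,j}$. Using the scale $R=\eps|I'|^{1/2}$, put
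\[
\Gamma_{I'}=\sum_{Z\in\mathcal Z_{I'}}b^Z_{\max I'}\otimes b^Z_{\max I'}.
\]
This matrix is a smooth function of the position just before $I'$ and of the variables in $I'$.

\begin{lem}\label{l.nondeg}
There are $q$ and $c_0>0$ such that $\PP(\det\Gamma_{I'}\geq c_0\mid\text{sites before }I')\geq1/2$ whenever the position just before $I'$ lies in $\KK_1$.
\end{lem}

\begin{proof}
Consider any sequence of pieces, starting points and values of $\tau$, with $\eps\to0$. Then $R\to0$ and $\eta=|I'|^{-1/2}\to0$. With probability tending to one, $\phi=1$ along the piece.

At $R=0$ and $\phi=1$, the matrix $\mathsf m$ is a product of $\iota$ factors $\exp(-\eta\sigma\iota^{-1/2}\ad v^l)$. The vector $\mathsf w=\sigma\iota^{-1/2}(v^1+\dots+v^\iota)$ is centered and has covariance $\mathrm{Id}/m$. Since $\mathsf m_1$ is centered for every $R$, we obtain
\begin{gather*}
\mathsf m=\mathrm{Id}-\eta\ad\mathsf w+o(\eta),\qquad
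\E\,\mathsf m=\mathrm{Id}+\frac{\eta^2}{2m}\sum_j(\ad e_j)^2+o(\eta^2),\\
\E\,\mathsf z_j=\eta\varkappa e_j+o(\eta),\qquad\varkappa=\Big(1-\frac1m\Big)\E\big[\sigma\iota^{-1/2}\big]\geq\frac14 .
\end{gather*}
Pass to a subsequence along which $\varkappa$ converges, and rescale $I'$ to $[0,1]$. By the diffusion approximation theorem \cite[Theorem 7.4.1]{EK}, the solutions of \eqref{e.rec} for $Z\in\mathcal Z_{I'}$ converge jointly in law to those of the linear equations
\[
db=-[\circ\,dW,b]+\varkappa\sqrt q\,1_K(t)\,e_j\,dt,\qquad b(0)=0 .
\]
Here $W$ is a Brownian motion in $\R^m$ with covariance $\mathrm{Id}/m$. Let $g$ solve $dg=g\circ dW$ in the Carnot group of $\ff$. Then $b(1)=\varkappa\sqrt q\int_K\Ad(g_1^{-1}g_u)e_j\,du$.

The limit of $\Gamma_{I'}$ is therefore $\varkappa^2\Gamma^{(q)}$, where the law of $\Gamma^{(q)}$ depends only on $q,m,s$. As $q\to\infty$, the matrix $\Gamma^{(q)}$ converges almost surely to
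\[
\sum_j\int_0^1\big(\Ad(g_1^{-1}g_u)e_j\big)^{\otimes2}\,du .
\]
This is the Malliavin matrix of $g_1$. It is almost surely invertible by H\"ormander's condition \cite[Section 2.3]{Nu}. Choose $q$ and $c_0$ so that $\det(\Gamma^{(q)}/16)>c_0$ with probability greater than $2/3$. The sequence was arbitrary, so the lemma holds for all small $\eps$.
\end{proof}

For a block $I\ni i$ let $\Sigma_{I,i}$ be the sum of $\det\Gamma_{I'}$ over the pieces of $I$ that do not contain $i$. Choose a smooth $\psi$ with values in $[0,1]$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put
\[
\chi_i=\prod_{I\ni i}\psi(\Sigma_{I,i}/c_0),\qquad
\mathcal O_i=\{\Sigma_{I,i}>c_0/4\text{ for all }I\ni i\}.
\]
The cutoff $\chi_i$ is supported in the open set $\mathcal O_i$. It depends on site $i$ only through $S_i$. By Lemma \ref{l.nondeg} and \eqref{e.exit}, for every label $\ell$,
\begin{equation}\label{e.chi}
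\PP(\chi_i\neq1\mid\ell_i=\ell)\leq C\Lambda\,2^{-n_2}+e^{-c/\rho^2}\leq e^{-c\Lambda^4}.
\end{equation}

Derivatives of $\chi_i$ of positive order along basic fields vanish where $\chi_i=1$. Their $L^{c\Lambda^2}$ norms are at most $\eps^{-C}$. Indeed, Lemma \ref{l.tame} applies to the largest block $I_*=\{1,\dots,n_1\}$, and a change of scale multiplies the components of $b$ by constants at most $\eps^{-C}$. By H\"older's inequality and \eqref{e.chi}, after decreasing $c$ these norms are negligible. In particular, $\chi_i$ is $I$-tame for every $I\ni i$.

Below, functions and operators are defined on $\mathcal O_i$, and norms are taken over $\mathcal O_i$.

\begin{lem}\label{l.lift}
Let $I\ni i$ be a block.
\begin{enumerate}
\item There are $I$-tame fields $L_w$ with $L_w[f(S_I)]=(Y_wf)(S_I)$ for all smooth $f$.
\item For $l\leq4$ there is an operator $A_I^l$ such that $A^l_IG=\partial_{\sigma_i}^lG$ whenever $G$ is a smooth function of $S_I$ and of the sites outside $I$. The operator $|I|^{l/2}A^l_I$ is tame both for $I$ and for its parent block.
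\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma=\sum_Zb^Z_I\otimes b_I^Z$, computed at the scale of $I$, where $Z$ runs over the fields of all the pieces of $I$. For each piece we have $\Gamma\geq \mathsf J\,\Gamma_{I'}\mathsf J^{\top}$. Here $\mathsf J$ is a diagonal change of scale, with entries at least $\Lambda^{-C}$, followed by the product of the $\mathsf m_t$ from the end of $I'$ to the end of $I$. By Lemma \ref{l.tame}, $\mathsf J^{-1}$ and $\Gamma_{I'}$ are tame.

On $\mathcal O_i$ some piece has $\det\Gamma_{I'}\geq c_0/(4n_2)$, so $\Gamma^{-1}$ is tame. Since $\Gamma$ is $I$-tame, so is $\Gamma^{-1}$. The fields
\[
L_w=\sum_Z\langle b_I^Z,\Gamma^{-1}e_w\rangle\,Z
\]
satisfy $b_I^{L_w}=e_w$, which proves (1).

By the chain rule, $(|I|^{1/2}\partial_{\sigma_i})^l[f(S_I)]$ is a sum of terms $a\cdot(Y_{w_1}\cdots Y_{w_j}f)(S_I)$, with $j\leq l$ and $I$-tame coefficients $a$. Define $|I|^{l/2}A^l_I$ by replacing each $Y_w$ with $L_w$. This operator differentiates only variables in $I$, so it has the stated property. The scale of the parent is $\sqrt2R$. Hence Lemma \ref{l.tame} for the parent shows that all these coefficients are tame for the parent too.
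\end{proof}

\subsubsection*{Comparison of a block with its parent}

\begin{lem}\label{l.algebra}
Let $A$ be an $I$-tame operator with $A[f(S_I)]=0$ for all smooth $f$. Then $A$ is a sum of at most $\Lambda^C$ terms $A'V$, where $A'$ is an $I$-tame operator and $V$ is an $I$-tame field with $VS_I=0$.
\end{lem}

\begin{proof}
Every $I$-tame field splits as $U=\sum_w(b^U_I)_wL_w+V$, where $V$ is $I$-tame and $VS_I=0$. We claim that every $I$-tame operator has the form
\[
\sum_\alpha a_\alpha L^\alpha+\sum A'V,
\]
where the $L^\alpha$ are ordered monomials in the $L_w$ and the $a_\alpha$ are $I$-tame.

Argue by induction on the number of factors in a product of $I$-tame fields. Interchanging two factors, or moving an $I$-tame function to the left, creates only $I$-tame terms with fewer factors. Split each factor as above and expand. In a term that contains some $V$, move it to the far right. In the other terms, put the $L_w$ in order. This proves the claim.

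Apply the claim to $A$, and let both sides act on $f(S_I)$. We find $\sum_\alpha a_\alpha(Y^\alpha f)(S_I)=0$ for all $f$. Since $(Y_w)$ is a frame, finitely many of the numbers $Y^\alpha f(z)$ can be prescribed arbitrarily at any one point $z$. Hence every $a_\alpha$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.block}]
In the $i$th term of \eqref{e.lindeberg} replace $F$ by $\chi_iF$. By \eqref{e.chi} the error is negligible. The product $\chi_iF$ depends on site $i$ only through $S_i$. So we may fix the earlier sites, integrate out the later ones, and apply Lemma \ref{l.taylor}. The $i$th term becomes
\[
\E^\tau\big[c_i\,\partial_{\sigma_i}^4(\chi_iF)\big],\qquad c_i=c_\tau(\ell_i).
\]

Let $J_0\ni i$ be the block of length $n_0$. The function $F$ depends on the sites of $J_0$ only through $S_{J_0}$, so $\partial^l_{\sigma_i}F=A^l_{J_0}F$ on $\mathcal O_i$. Expand by the Leibniz rule and integrate by parts on the spheres. The factor $c_i$ is constant for this purpose. A term with $l<4$ derivatives on $F$ becomes a multiple of $\E^\tau[c_iF\,(A^l_{J_0})^*\partial_{\sigma_i}^{4-l}\chi_i]$, which is $1/\tau$ times a negligible quantity.

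For the remaining term, telescope:
\[
A^4_{J_0}=A^4_{I_*}+\sum_{I\supsetneq J_0}(A^4_J-A^4_I),
\]
where $J$ is the half of $I$ that contains $i$. Both $A_J^4$ and $A_I^4$ act on functions of $S_I$ as $\partial^4_{\sigma_i}$. By Lemma \ref{l.algebra}, $A_J^4-A_I^4=|I|^{-2}\sum A'V$. Integrate $A^4_{I_*}$ and the operators $A'$ by parts, and sum over $i$. Up to $1/\tau$ times a negligible error,
\begin{equation}\label{e.main}
\frac d{d\tau}\E^\tau F=\E^\tau[\Psi F]+\sum_{|I|>n_0}\ \sum_{i\in I}|I|^{-2}\sum_{A',V}\E^\tau\big[c_i\,(A'^*\chi_i)\,VF\big],
\end{equation}
where $\Psi=\sum_ic_i(A^4_{I_*})^*\chi_i$ and all the operators depend on $i$. Each summand of $\Psi$ is $\tau^{-1}n_1^{-2}$ times a tame variable. Thus $\|\Psi\|_2\leq\Lambda^C/(\tau n_1)$. Taking $F=1$ shows that $\tau\E^\tau\Psi$ is negligible, so we may center $\Psi$.

Each field $V$ acts only on the sites of $I$ and fixes $S_I$. Therefore $VS_t=0$ for all $t\geq\max I$. In particular, the last variable of $F$ is never differentiated. For $t\in I$, the vector $\varpi_*VS_t$ has $g_r$-length at most $C|b_t^V|\max_{1\leq j\leq s}(\Lambda\eps|I|^{1/2}/r)^j$, and $\max_t|b_t^V|$ is tame.

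A given time $t$ lies in $O(\Lambda)$ blocks. So the second term of \eqref{e.main} is bounded by $\tau^{-1}\E^\tau[\Xi\,|d'F|_r]$, where $\Xi$ is a tame variable times
\[
\max_I\ \max_{1\leq j\leq s}\ |I|^{-1}\big(\eps|I|^{1/2}/r\big)^j .
\]
For $j\leq2$ this expression is at most $1$, since $r\geq\eps$. For $j>2$ it increases with $|I|$, and it is at most $C(\eps/\rho)^2(\rho/r)^s=C$ by \eqref{e.r}. Thus $\Xi$ is tame. Since $|d'F|_r\leq1$, we conclude that $\E^\tau[\Xi|d'F|_r]\leq\Lambda^C\E^\tau|d'F|_r+e^{-c\Lambda^2}$.
\end{proof}

\subsection{The Proof of Theorem \ref{t.lower}}\label{s.lower}

We compare $\xi^\eps$ with a much finer walk, so that all integrals are ordinary line integrals. Put $\eps'=\eps/\lceil\eps^{-3}\rceil$, and let $t_0\in[\Lambda^{-2},2\Lambda^{-2}]$ be a multiple of $\eps^2$. In this subsection $\rho$ and $r$ are arbitrary numbers with
\begin{equation}\label{e.range}
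\eps^{3/4}\leq\rho\leq\eps^{1/3},\qquad\eps\leq r\leq\rho\,\eps^{1/(2k)}.
\end{equation}
We fix an integer $N$, large in terms of $k$. We write $a\lesssim b$ for $|a|\leq\Lambda^Cb$, uniformly in $\rho$ and $r$.

Fix an orthonormal frame $(X_j)$ that is free up to step $k$ near $x_0$. In case (2), take the frame in which the walk is straight. For $h\in\{\eps,\eps'\}$ define the \emph{control path} $W$ of $\xi^h$ on $[0,t_0]$ by $W_0=0$ and $\dot\xi^h=\sum_j\dot W^jX_j$. During the $i$th step,
\begin{equation}\label{e.W}
|\dot W|=1/h,\qquad\dot W=v_i/h+O(1),
\end{equation}
where the $v_i$ are independent and uniform on $\mathbb S^{m-1}$. In the straight case the error term is zero.

By Azuma's inequality, the walk leaves a fixed small neighborhood of $x_0$ before time $t_0$ only with negligible probability. If a step starts outside this neighborhood, we continue $W$ from then on by straight steps. Thus \eqref{e.W} always holds.

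Write $x=(W^1,W^2)$ and $y=W^3$. Let $\mathsf k$ be a smooth even function on $\R^2$, supported in the disc of radius $2$ and equal to $|z|^2$ on the unit disc. Define the \emph{potential} and the \emph{energy} by
\[
G_t(z)=\int_0^t\mathsf k\Big(\frac{z-x_u}\rho\Big)dy_u,\qquad
\mathcal E=\int_0^{t_0}G_{t_0}(x_t)\,dy_t .
\]
Put $c_m=\frac16\E[v_3^2(v_1^2+v_2^2)]>0$, where $v=(v_1,\dots,v_m)$ is uniform on the sphere.

\begin{lem}\label{l.energy}
Outside an event of negligible probability, the following hold for all $j\leq N$.
\begin{enumerate}
\item[(a)] $\nabla^jG_t(z)\lesssim\rho^{1-j}$ for all $z$ and all $t\leq t_0$.
\item[(b)] $\mathcal E-c_mt_0h^2/\rho^2\lesssim\rho$.
\item[(c)] The iterated integrals of $W$ of order $j$, over any time interval of length at most $r^2$, are $\lesssim r^j$.
\end{enumerate}
In the straight case, moreover, $\E\,\mathcal E=c_mt_0h^2/\rho^2$.
\end{lem}

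\begin{proof}
We use Azuma's inequality in the following form. Suppose martingale differences are bounded by predictable variables $a_i$. Then the probability that $\sum a_i^2\leq a^2$ while some partial sum exceeds $\Lambda a$ in absolute value is negligible.

We first bound occupation times. All points considered have norm at most $\eps^{-5}$. On $\R^2$ put $Q(z)=2\rho^2+|z|^2$ and $V=\log^2(Q/\rho^2)$. Direct calculation gives
\[
0\leq V\leq C\Lambda^2,\qquad\Delta V\geq5/Q,\qquad|\nabla^jV|\leq C\Lambda Q^{-j/2}\quad(j=1,2,3).
\]
Use \eqref{e.W}, Taylor's formula and $\Lambda h/\rho\to0$. Over one step, the conditional mean increase of $V(x-z)$ is at least $h^2(c/Q(x-z)-C\Lambda^2)$.

Fix $z$, and consider the total duration of the steps that start within $3\rho$ of $z$. From any step onward, its conditional expectation is therefore at most $C\Lambda^2\rho^2$. Apply Markov's inequality $\lceil\Lambda^2\rceil$ times in succession. This shows that the total duration is at most $C\Lambda^4\rho^2$, outside a negligible event.

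Next let $f$ be a smooth function on $\R^2$ that is determined by the first $i-1$ steps. Let $M_i$ be the supremum of $|f|+\rho|\nabla f|$ on the disc of radius $h$ about the starting point of step $i$. Then
\begin{equation}\label{e.step}
\Big|\int_{\text{step }i}f(x)\,dy\Big|\leq hM_i,\qquad
\Big|\E\Big[\int_{\text{step }i}f(x)\,dy\ \Big|\ \text{past}\Big]\Big|\leq Ch^2M_i .
\end{equation}
Indeed, for a straight step the integral is odd in the third coordinate of $v_i$, so its mean is zero. The error term in \eqref{e.W} changes the integral by $O(h^2M_i)$.

Apply \eqref{e.step} to the functions $(\nabla^j\mathsf k)((z-\cdot)/\rho)$. With the occupation bound and Azuma's inequality, this gives (a) for fixed $z$. The functions $\nabla^jG_t$ are $\eps^{-C}$-Lipschitz and supported in a disc of radius $\eps^{-5}$. A union bound over a grid gives (a) for all $z$.

For (b), separate the diagonal:
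\[
\mathcal E=\sum_i\iint_{(\text{step }i)^2}\frac{|x_t-x_u|^2}{\rho^2}\,dy_t\,dy_u
+2\sum_i\int_{\text{step }i}G_{(i-1)h^2}(x_t)\,dy_t .
\]
The second sum is $\lesssim\rho$, by (a), \eqref{e.step} and Azuma's inequality. The $i$th term of the first sum equals
\[
\frac{h^4}{6\rho^2}\big(v_{i,3}^2(v_{i,1}^2+v_{i,2}^2)+O(h)\big).
\]
There are $t_0/h^2$ terms. Outside a negligible event their sum is $c_mt_0h^2/\rho^2+O(\Lambda h^3/\rho^2)$, which proves (b). In the straight case the second sum is centered and the $O(h)$ is absent. This gives the formula for the mean.

For (c), let $\mathsf S^j$ be the tensor of iterated integrals of order $j$, taken from a fixed multiple of $h^2$. By Chen's identity, its increment over step $i$ is
\[
\mathsf S^{j-1}\otimes(hv_i+O(h^2))+\sum_{l=2}^jO(h^l|\mathsf S^{j-l}|).
\]
There are at most $r^2/h^2$ steps, and $h\leq r$. Induction on $j$ and Azuma's inequality give $\mathsf S^j\lesssim r^j$. Take a union bound over the starting times. The incomplete steps at the ends of an interval have length at most $h$, and Chen's identity accounts for them.
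\end{proof}

From now on, unprimed symbols refer to $h=\eps$ and primed symbols to $h=\eps'$.

\begin{lem}\label{l.stable}
Under any coupling, outside an event of negligible probability,
\[
D_{t_0}(\xi^\eps,\xi^{\eps'})\leq r\quad\Longrightarrow\quad
\mathcal E-\mathcal E'\lesssim r\rho+(r/\rho)^{k-1}.
\]
\end{lem}

\begin{proof}
Assume that both walks stay near $x_0$ and satisfy Lemma \ref{l.energy}. Cut $[0,t_0]$ into $n\leq r^{-2}$ intervals $[u_{l-1},u_l]$ of length at most $r^2$. Join the two walks at time $u_l$ by a horizontal arc $\alpha_l$ of length at most $2r$, with $\alpha_0$ constant. The two pieces of the walks over $[u_{l-1},u_l]$, together with $\alpha_{l-1}$ and $\alpha_l$, form a horizontal loop. Let $z$ be its base point and $\omega_l$ its control path. The length of $\omega_l$ is at most $\eps^{-5}$. By (c) and Chen's identity, the iterated integrals of order $j\leq N$ of all its subpaths are $\lesssim r^j$.

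We claim that the iterated integrals of $\omega_l$ of orders $1,\dots,k$ are $\lesssim r^{k+1}$. Let $f$ be a coordinate function. Expand its increment around the loop, which is zero, in iterated integrals of $\omega_l$ of order less than $N$. In the remainder, integrate first over all times except the earliest. This bounds the remainder by $\Lambda^C\eps^{-5}r^{N-1}\leq r^{k+1}$. Hence the sum of the terms of orders $1,\dots,k$ is $\lesssim r^{k+1}$.

By Chen's theorem \cite{Che}, the logarithm of the series of iterated integrals, truncated at order $k$, is an element $\zeta\in\ff_{m,k}$. Its part of degree $j$ is $\lesssim r^j$. Put $X_\zeta=\sum\zeta_wX_w$. The Taylor expansion of $f(\exp(X_\zeta)z)-f(z)$ has the same terms of orders $1,\dots,k$ as above. So $\exp(X_\zeta)z-z\lesssim r^{k+1}$. By freeness, $\zeta\mapsto\exp(X_\zeta)z$ is an immersion at $0$, uniformly in $z$. Thus $\zeta\lesssim r^{k+1}$, and the claim follows.

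Translate the control path of $\alpha_l$ so that it starts at $W_{u_l}$. Summing the claim in order $1$ shows that it ends within $\Lambda^Cr^{k-1}$ of $W'_{u_l}$. Append a segment to obtain a path $\beta_l$ from $W_{u_l}$ to $W'_{u_l}$. The pieces of $W$ and $W'$, together with $\beta_{l-1}$ and $\beta_l$, form a closed loop $\lambda_l$ in $\R^m$. The two inserted segments change the iterated integrals of order $j$ by $\lesssim r^{k-1}r^{j-1}$. The iterated integrals of $\lambda_l$ therefore vanish in order $1$. They are $\lesssim r^k$ in order $2$, $\lesssim r^{k+1}$ in orders $3,\dots,k$, and $\lesssim r^j$ in orders $k<j\leq N$.

Put $G=G_{t_0}+G'_{t_0}$, and expand $G$ by Taylor's formula at the base point $x_*$ of $\lambda_l$. The integral of a monomial of degree $j-1$ in $x-x_*$ against $dy$ is a sum of iterated integrals of order $j$. By (a),
\[
\oint_{\lambda_l}G(x)\,dy\lesssim r^k+r^{k+1}\rho^{1-k}+\eps^{-5}(r/\rho)^N\lesssim r^{k+1}\rho^{1-k}.
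\]
The last step uses \eqref{e.range}. It gives $\rho^{k-1}\leq\rho^3\leq r$, and it controls the third term when $N$ is large.

Since $\mathsf k$ is even, the cross terms cancel in
\[
\int_WG(x)\,dy-\int_{W'}G(x)\,dy=\mathcal E-\mathcal E'.
\]
The left side equals $\sum_l\oint_{\lambda_l}G\,dy-\int_{\beta_n}G\,dy$. The sum is $\lesssim(r/\rho)^{k-1}$, and the last integral is $\lesssim r\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lower}]
Apply Theorem \ref{t.upper} with step length $\eps'$, horizon $t_0$ and $\delta=\sqrt{\eps'}$. Since $\kappa_s<1/3$, it couples $\xi^{\eps'}$ and $B$ within distance $\eps$, except with probability $\eps^2$ plus a negligible amount. Glue this coupling to the given coupling of $\xi^\eps$ and $B$. It then suffices to bound the probability of the event
\[
\mathcal G=\{D_{t_0}(\xi^\eps,\xi^{\eps'})\leq r\}
\]
for a suitable $r\geq2\eps$.

Put $\mu=c_mt_0(\eps^2-\eps'^2)/\rho^2$. By Lemma \ref{l.energy}(b) there is $C_1$ such that, outside a negligible event,
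\begin{equation}\label{e.conc}
|\mathcal E-\mathcal E'-\mu|\leq\Lambda^{C_1}\rho .
\end{equation}
Take $\delta=1$ in case (1) and $\delta=\eps^{k/(2k-3)}$ in case (2). In both cases $\eps(\eps\delta)^{-\kappa_{k-1}}\leq\delta$, with equality in case (2). Define $\rho$ and $r$ by
\[
\mu=\Lambda^{C_1+1}\delta\rho,\qquad r=\Lambda^{-C_2}\eps(\eps\delta)^{-\kappa_{k-1}}.
\]
Then $\rho^3$ is comparable to $\Lambda^{-C_1-3}\eps^2/\delta$. Consequently $r\leq\Lambda^{C-C_2}\rho(\eps/\rho)^{2/(k-1)}$, where $C$ does not depend on $C_2$. Choose $C_2$ large. Then \eqref{e.range} holds, and $r\geq2\eps$ because $\kappa_{k-1}>0$. By Lemma \ref{l.stable}, outside a negligible event,
\begin{equation}\label{e.small}
|\mathcal E-\mathcal E'|\leq\mu/2\qquad\text{on }\mathcal G.
\end{equation}

In case (1) the right side of \eqref{e.conc} equals $\mu/\Lambda$. So \eqref{e.conc} and \eqref{e.small} are incompatible, and $\PP(\mathcal G)$ is negligible. Since $1-\kappa_{k-1}=\frac23+\frac2{3(k-1)}$, this proves (1).

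In case (2) the variable $\mathcal E-\mathcal E'-\mu$ is centered and bounded by $\eps^{-C}$. Taking its expectation and using \eqref{e.conc} and \eqref{e.small} gives
\[
0\leq-\frac\mu2\,\PP(\mathcal G)+\Lambda^{C_1}\rho\,\PP(\mathcal G^c)+e^{-c\Lambda^2}.
\]
Hence $\PP(\mathcal G^c)\geq\frac12\Lambda\delta\,\PP(\mathcal G)-e^{-c\Lambda^2}$, and so $\PP(\mathcal G^c)\geq2\delta$. Every coupling of $\xi^\eps$ and $B$ therefore satisfies $\PP(D_1(\xi^\eps,B)>r/2)\geq\delta$. Here $r=\Lambda^{-C_2}\delta$, which proves (2).
\end{proof}

\end{document}
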